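\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\def\KK{\mathbb K}\def\PP{\mathbb P}\def\GG{\mathbb G}\def\EE{\mathbb E}
\def\Sch{\mathbb S}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cF{\mathcal F}
\def\cS{\mathcal S}\def\cK{\mathcal K}\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\cV{\mathcal V}\def\cN{\mathcal N}\def\cW{\mathcal W}\def\cE{\mathcal E}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}

\begin{document}

\title{Rees algebras of secant varieties of unbalanced rational normal scrolls}
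\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is about the Rees algebra of the ideal of the $(r-1)$-th secant variety of an arbitrary rational normal scroll $\cS(n_1,\dots,n_d)$, in characteristic zero. In the first part, we determine all the cases in which it is of fiber type. Outside a range where the fiber cone is a Pl\"ucker ring, this happens exactly when $\min n_i\ge 2r-3$ or $\sum_i(n_i-\min n_j-1)_+\le3$, and exactly when the ideal has linear powers. We then give the equations. In the second part, we prove that the Rees algebra has rational singularities whenever $\min n_i\ge2r-4$, hence for every scroll if $r\le3$. The bound is sharp: for every $r\ge4$ there is a threefold scroll with $\min n_i=2r-5$ for which the Rees algebra is neither normal nor Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ of a polynomial ring $R$, generated by forms of one degree, gives a rational map between projective spaces. The coordinate rings of its graph and its image are the Rees algebra $\cR(I)=R[It]$ and the fiber cone $\cF(I)$. One would like to know the equations and the singularities of these blow-up algebras. The ideal is of \emph{fiber type} if the equations of the symmetric algebra and of $\cF(I)$ together define $\cR(I)$. It has \emph{linear powers} if every $I^k$ has a linear resolution.

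Our ideals come from a rational normal scroll $\cS(n_1,\dots,n_d)$ with $n_1\le\dots\le n_d$. Fix $r\ge2$. The $(r-1)$-th secant variety of the scroll is defined by the ideal $I=I_r(H)$ of maximal minors of
\[
H=(H_1\mid\dots\mid H_d),\qquad
H_i=\begin{pmatrix}x_{i,0}&\cdots&x_{i,c_i-1}\\ \vdots&&\vdots\\ x_{i,r-1}&\cdots&x_{i,n_i}\end{pmatrix},\qquad c_i=n_i-r+2,
\]
where each $H_i$ is a Hankel matrix \cite{DP}. Blocks with $n_i<r-1$ have no columns and only turn the secant variety into a cone, so we assume $n_1\ge r-1$. Put $c=\sum c_i$ and $N=\dim R=c+(r-1)d$. We assume $c>r$, since otherwise $I$ is principal or zero. The matrix $H$ is $1$-generic, so $I$ is a prime ideal of height $c-r+1$ \cite{E}.

For $r=2$, the balanced case $n_d\le n_1+1$ was settled by Conca, Herzog and Valla \cite{CHV}. For general scrolls, Bruns, Conca and Varbaro \cite{BCV} proved linear powers and fiber type, and Sammartano \cite{Sa} found the equations. Cohen--Macaulayness is due to Lin and Shen \cite{LS0} for the fiber cone, and to Ramkumar and Sammartano \cite{RS} for the Rees algebra.

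For $r\ge3$, the known results concern balanced scrolls and rest on Sagbi bases. Nam \cite{Nam} showed that $\cR(I)$ is then normal, Cohen--Macaulay and Koszul. Lin and Shen \cite[Theorem 1.1]{LS} gave the equations of both algebras, proved that $I$ is of fiber type and that $\cF(I)$ has rational singularities, and determined the regularity of $\cF(I)$ and when it is Gorenstein.

In this paper, we drop the balancedness. The theorem of Lin and Shen then becomes false, and we find exactly how far its fiber type statement extends. Write $a_+=\max(a,0)$ and $\delta=\sum_i(n_i-n_1-1)_+$, so that $\delta=0$ characterizes the balanced scrolls. The relevant condition is
\begin{equation}\tag{$*$}\label{star}
n_1\ge2r-3\qquad\text{or}\qquad\delta\le3 .
\end{equation}

In section 2, we replace the graph by a scheme $T$ of flags in a graded module over $\KK[u,v]$. A computation with Kronecker modules shows that $T$ has rational singularities under \eqref{star}, and Bott's theorem then yields the equations. When \eqref{star} fails and $c>r+d$, the graph has a nonlinear fiber over its image. In section 3, we treat the two values of $n_1$ just below $2r-3$. For the first, a blow-up removes an excess component of $T$. For the second, we find a disconnected fiber.

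The main results are collected below.

\begin{Theorem}\label{main}
Let the ground field $\KK$ have characteristic zero.
\begin{enumerate}
\item If $c>r+d$, the following are equivalent: $I$ is of fiber type; $\cR(I)$ is defined by quadrics; $I$ has linear powers; every $I^k$ is linearly presented; \eqref{star} holds.
\item If $c>r+d$ and \eqref{star} holds, then $\cR(I)$ is defined by the Eagon--Northcott relations, the Pl\"ucker relations and the quadrics \eqref{quadrics}. Its bigraded Hilbert series depends only on $r,c,d$. The ring $\cF(I)$ is Gorenstein if and only if $c\in\{r+d+1,2r+d\}$. Its regularity, its $a$-invariant plus $N$, and the reduction number of $I$ all equal
\[
\begin{cases}N-1-\lfloor(N-1)/r\rfloor,&\text{if }c\ge2r+d,\\ dr-2r-3d+2c-2,&\text{if }c<2r+d.\end{cases}
\]
\item If $c\le r+d$, then $\cF(I)$ is the Pl\"ucker ring of the Grassmannian, and $I$ is of fiber type if and only if the inequalities \eqref{narrow} hold.
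\item If $n_1\ge2r-4$ or $\delta\le3$, then $\cR(I)$ and $\cF(I)$ have rational singularities, so they are normal and Cohen--Macaulay. For $r\le3$ this covers every scroll.
\item For every $r\ge4$, the Rees algebra attached to $\cS(2r-5,2r-4,2r+1)$ is neither normal nor Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

For example, the ideal of the secant line variety is of fiber type for $\cS(2,6)$ but not for $\cS(2,7)$, although both Rees algebras have rational singularities. The first instance of item (5) is a $4\times10$ matrix, coming from $\cS(3,4,9)\subset\PP^{18}$.

\section{Defining equations}

We may assume that $\KK$ is algebraically closed. Put $s=c-r$. This section proves items (1)--(3) of Theorem \ref{main}, and item (4) under \eqref{star}. After the preparations of subsections \ref{ss:flags} and \ref{ss:T}, these statements are contained in Theorem \ref{good} and Propositions \ref{bad} and \ref{small}.

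\subsection{Flags and Kronecker modules}\label{ss:flags}

Let $S=\KK[u,v]$ and $U=S_1$. Homomorphisms of graded modules have degree zero. Consider the graded injective $S$-module
\[
D=\bigoplus_i D^{(i)},\qquad D^{(i)}_j=(S_{n_i-j})^*,\qquad (fz)(g)=z(fg).
\]
Then $R$ is the coordinate ring of $D_0$, and $H(x)$ is the matrix of the map $S_{r-1}\to D_{r-1}$, $f\mapsto fx$. Let $\PP$ be the space of lines in $D_0$, and $G$ the Grassmannian of $r$-dimensional subspaces of $D_{r-1}$. The variety $\Gamma=\operatorname{BiProj}\cR(I)\subset\PP\times G$ is the closure of the graph of $x\mapsto S_{r-1}x$. Since $D$ has no socle in degrees below $r-1$, the sequence
\begin{equation}\label{kos}
0\to D_{j-2}\to D_{j-1}\otimes U\to D_j\to0
\end{equation}
is exact for $j\le r$. Its first map is $z\mapsto uz\otimes v-vz\otimes u$.

For $j\le r-1$, let $T_j$ be the projective scheme of sequences $(M_0,\dots,M_j)$ of subspaces $M_l\subset D_l$ with $\dim M_l=l+1$ and $UM_{l-1}\subset M_l$. Put $T=T_{r-1}$. The map $T\to T_0=\PP$ is an isomorphism outside $V(I)$.

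A \emph{Kronecker module} is a linear map $K\otimes U\to W$, and its dimension is $(\dim K,\dim W)$. We recall the standard facts \cite[\S3.2]{Ri}. The category is hereditary, and the Euler form on dimensions $(k,w)$, $(k',w')$ is $kk'+ww'-2kw'$. The indecomposables are the preprojectives $P_a$ of dimension $(a-1,a)$, the regular modules of dimension $(a,a)$, and the preinjectives $J_a$ of dimension $(a+1,a)$. Order them as
\[
P_1<P_2<\dots<\text{regular}<\dots<J_1<J_0 .
\]
If $X<X'$, then $\Hom(X',X)=\Ext^1(X,X')=0$. The $P_a$ and $J_a$ have no self-extensions. Hence $\dim\Ext^1(J_a,J_b)=(b-a-1)_+$.

We regard a graded $S$-module as a Kronecker module by keeping the degrees $r-2$ and $r-1$. Thus $S$ gives $P:=P_r$, and $D$ gives $\bigoplus J_{c_i}$. For $X=(K\otimes U\to W)$, the groups $\Hom(X,D)$ and $\Ext^1(X,D)$ are, by \eqref{kos}, the kernel and cokernel of a map
\[
\Psi\colon\Hom(W,D_{r-1})\to\Hom(K,D_r).
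\]
Likewise, $\Hom(P,X)$ and $\Ext^1(P,X)$ are the kernel and cokernel of a map
\[
\Phi\colon\Hom(S_{r-2},K)\to\Hom(S_{r-3},W).
\]
Fix $K,W$ of dimensions $r-1,r$. Let $B\subset\Hom(K\otimes U,W)$ be the open set where $\Hom(J_{c_1-1},X)=0$, that is, where $X$ has no summand $J_a$ with $a<c_1$. Every submodule of $D$ of dimension $(r-1,r)$ lies in $B$. Let $\fa,\fb\subset\cO_B$ be the ideals of maximal minors of $\Psi,\Phi$. Both maps are surjective at $X=P$.

\subsection{Singularities of $T$}\label{ss:T}

A pair $(Y,\fa)$ with $Y$ smooth is \emph{klt} if $A_Y(\nu)>\nu(\fa)$ for every divisorial valuation $\nu$, where $A_Y$ denotes the log discrepancy. The following lemma uses Kempf's criterion in the usual way. See \cite{BM} for related results on projective incidence varieties.

\begin{Lemma}\label{linear}
Let $\Psi\colon F_0\to F_1$ be a generically surjective map of vector bundles on a smooth variety $Y$, with ideal of maximal minors $\fa$. If $(Y,\fa)$ is klt, then the subscheme $V=\ker\Psi$ of the total space of $F_0$ is integral and has rational singularities.
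\end{Lemma}

\begin{proof}
If $\Psi$ has corank at least $e\ge1$ along a subvariety $Z$, then $\operatorname{codim}Z>\operatorname{ord}_Z\fa\ge e$. So $V$ is an irreducible, generically smooth local complete intersection. Take a log resolution $Y'\to Y$ with $\fa\cO_{Y'}=\cO(-F)$. The generic kernel of $\Psi$ extends to a subbundle on $Y'$, whose total space is a resolution $\pi\colon V'\to V$. The induced map $F_0/V'\to F_1$ has determinant $F$. By the residue formula, a local generator of $\omega_V$ therefore pulls back to a form with divisor $K_{Y'/Y}-F$, which is effective. Hence $\pi_*\omega_{V'}=\omega_V$. Grauert--Riemenschneider vanishing and duality give $R\pi_*\cO_{V'}=\cO_V$.
\end{proof}

The constant $3$ in \eqref{star} comes from the next computation.

\begin{Lemma}\label{klt}
If \eqref{star} holds, then $(B,\fa\fb)$ is klt.
\end{Lemma}

\begin{proof}
Otherwise, choose $X$ in the non-klt locus with $\dim\End X$ minimal. Write $X=X_1\oplus X_2$, where $X_2$ is the sum of the preprojective summands. If $X_1=0$, then $X\cong P$ and $\fa\fb$ is trivial at $X$. So $X_1$ has dimension $(w+\alpha,w)$, where $w\ge1$ and $\alpha$ is the number of preinjective summands. If $n_1\ge2r-3$, then $c_1\ge r-1$, which forces $\alpha=0$. The summands of $X_2$ are $P_a$ with $a<r$, so
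\begin{equation}\label{van}
\Hom(X_1,X_2)=\Ext^1(X_2,X_1)=\Hom(P,X_2)=\Ext^1(P,X_1)=\Ext^1(X_2,D)=0.
\end{equation}
Using the Euler form, we get
\begin{gather*}
\dim\Ext^1(X_1,X_2)=w+\alpha(r+\alpha+1),\\
\dim\Ext^1(P,X_2)=w+\alpha(r-1)-1,\qquad\dim\Ext^1(X_1,D)\le\alpha\delta .
\end{gather*}

Let $\EE$ be a space of off-diagonal blocks mapping isomorphically onto $\Ext^1(X_1,X_2)$. Let $\Omega$ be a small affine neighborhood of $(X_1,X_2)$ in the product of the two representation spaces. We may assume that \eqref{van} and the property of $\EE$ hold for all $(X_1',X_2')\in\Omega$, and that $\dim\End(X_1'\oplus X_2')\le\dim\End X$. Then $\Omega\times\EE$ parametrizes extensions $0\to X_2'\to X'\to X_1'\to0$, and scaling $\EE$ does not change $X'$ up to isomorphism. Since $\Ext^1(X_2',X_1')=0$, the map $GL(K)\times GL(W)\times\Omega\times\EE\to B$ is smooth. So we may test the klt property on $\Omega\times\EE$, for the restriction $\mathfrak c$ of $\fa\fb$. A nonsplit extension has a smaller endomorphism algebra than the split one. By the choice of $X$, the ideal $\mathfrak c$ is thus klt outside $\Omega\times0$.

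By \eqref{van}, $\Ext^1(P,X')$ and $\Ext^1(X',D)$ are the cokernels of the connecting maps
\[
\Hom(P,X_1')\to\Ext^1(P,X_2'),\qquad\Hom(X_2',D)\to\Ext^1(X_1',D),
\]
which are linear in $\EE$. After shrinking $\Omega$, it follows that the homogeneous ideal $\mathfrak c$ is generated in $\EE$-degrees at most $e=w+\alpha(r-1)-1+\alpha\delta$. As $\alpha=0$ or $\delta\le3$,
\[
\dim\EE-e=\alpha(\alpha+2-\delta)+1>0 .
\]
Let $\mathfrak c_e\subset\mathfrak c$ be generated by the elements of degree $e$. It agrees with $\mathfrak c$ outside $\Omega\times0$. On the blow-up of $\Omega\times0$, with exceptional divisor $E$, it becomes $\cO(-eE)$ times the pullback of a klt ideal on $\Omega\times\PP(\EE)$. The relative canonical divisor is $(\dim\EE-1)E\ge eE$. Hence $\mathfrak c_e$, and so $\mathfrak c$, is klt. This is a contradiction.
\end{proof}

\begin{Proposition}\label{T}
The points of $T$ at which $(M_{r-2},M_{r-1})$ has no preinjective summand form a smooth irreducible open subscheme. If $n_1\ge2r-3$, it is all of $T$. If \eqref{star} holds, then $T$ is integral of dimension $N-1$ and has rational singularities.
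\end{Proposition}

\begin{proof}
Put $M_{r-1}=W$ and $M_{r-2}=K$. Let $Y\to B$ parametrize, for $j=r-3,\dots,0$, subspaces $M_j\subset M_{j+1}\otimes U$ of dimension $j+1$ that are killed by the multiplication $M_{j+1}\otimes U\to M_{j+2}$. Here each inclusion defines a multiplication $M_j\otimes U\to M_{j+1}$ by the formula after \eqref{kos}. So $Y$ is the zero scheme of a section of $\bigoplus_{j\le r-3}\Hom(M_j,M_{j+2})$ on a tower of Grassmann bundles. The map $Y\to B$ is an isomorphism over the open orbit of $P$.

After choosing bases, we can instead build the multiplications from the bottom up. Each then ranges over an open subset of $\Hom((M_{j+1}\otimes U)/M_j,M_{j+2})$. Hence $Y$ is smooth and irreducible, of the expected dimension. With $m_j=\det M_j$ written additively, adjunction gives
\[
K_{Y/B}\sim\sum_{j\le r-3}(j+1)(m_j-2m_{j+1}+m_{j+2})\sim m_0 .
\]

By \eqref{kos}, an embedding of $(K,W)$ into $D$ extends uniquely to an embedding of $\bigoplus M_j$. So the bundle of bases of $M_{r-2}$ and $M_{r-1}$ over $T$ is an open subscheme of $\ker\Psi$ over $Y$. If $X$ has no preinjective summand, then $\Psi$ is surjective at $X$. This proves the first two assertions.

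Now assume \eqref{star}. The matrix $\Phi$ has one more column than rows, and its generic kernel on $Y$ is the subbundle $M_0$. Its signed maximal minors thus form a section of $M_0$, whose divisor $F$ satisfies $\fb\cO_Y=\cO(-F)$. By Lemma \ref{klt}, $V(\fb)$ has codimension at least two. So $F$ and $K_{Y/B}$ are linearly equivalent exceptional divisors, and are therefore equal. For every divisorial valuation $\nu$, Lemma \ref{klt} now gives $A_Y(\nu)=A_B(\nu)-\nu(\fb)>\nu(\fa)$. Apply Lemma \ref{linear}.
\end{proof}

\subsection{The case when \eqref{star} holds}

We use Bott's theorem \cite[Corollary 4.1.9]{W} in the following form. Let $\pi$ be the Grassmann bundle of rank $q$ quotients $Q$ of a bundle $F$ of rank $q+\rho$, and let $\nu_1\ge\dots\ge\nu_q$. If $\nu_q\ge0$, then $R\pi_*\Sch_\nu Q=\Sch_\nu F$. If $\nu_q<0$, then $R^t\pi_*\Sch_\nu Q\ne0$ requires some $l\ge1$ with
\begin{equation}\label{bott}
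t=l\rho,\qquad\nu_{q-l+1}\le-\rho-l,\qquad\nu_{q-l}\ge-l\ \text{ (if $l<q$)}.
\end{equation}

Let $Q_j=D_j/M_j$, with $M_{-1}=0$. Its rank $q_j=N-jd-j-1$ satisfies $q_j=2q_{j-1}-q_{j-2}$. For $j\ge1$, let $\GG_j\to T_{j-1}$ be the Grassmann bundle of rank $q_j$ quotients of $Q_{j-1}\otimes U$, and call its universal quotient $Q_j$ too. By \eqref{kos}, $T_j\subset\GG_j$ is the zero scheme of $Q_{j-2}\to Q_j$. Let $\cK_j$ be the Koszul complex of this section. The relative dimension of $\GG_j$ equals the rank of $Q_{j-2}^*\otimes Q_j$. So $\cK_j$ resolves $\cO_{T_j}$ as long as $T_1,\dots,T_j$ have dimension $N-1$.

Each step of the next proof is the familiar computation behind the Borel--Weil--Bott theorem for two-term complexes; compare \cite{J}.

\begin{Proposition}\label{vanishing}
Suppose that $T_0,\dots,T_{j-1}$ have dimension $N-1$. Let $\mathcal Q=Q_{j_1}\otimes\dots\otimes Q_{j_n}$ with $0\le j_a\le j$. Then $\mathbb H^i(\cK_j\otimes\mathcal Q(m))=0$ for $i>0$ and $m\ge-i$. For $m\ge-1$, the natural map
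\[
H^0\Big(\PP,\bigotimes\nolimits_a(Q_0\otimes U^{\otimes j_a})(m)\Big)\to\mathbb H^0(\cK_j\otimes\mathcal Q(m))
\]
is surjective.
\end{Proposition}

\begin{proof}
For $j=0$, read $\cK_0=\cO_\PP$. The linear resolution $(\cO(-1)\to D_0\otimes\cO)^{\otimes n}$ of $Q_0^{\otimes n}$ gives the vanishing. It also shows that $H^0(Q_0^{\otimes n}(m))$ is spanned by $R_m\otimes D_0^{\otimes n}$ for $m\ge0$.

Let $j\ge1$. All weights of $Q_j$ in $\bigwedge^l(Q_{j-2}\otimes Q_j^*)\otimes\mathcal Q$ are at least $-q_{j-2}$, and here $\rho=q_{j-2}$. By \eqref{bott}, this bundle has no higher direct images on $T_{j-1}$. Its direct image $C_l$ is a direct summand of a sum of tensor products of $Q_0,\dots,Q_{j-1}$. Moreover, $C_0$ is a split quotient of the product obtained from $\mathcal Q$ by replacing $Q_j$ with $Q_{j-1}\otimes U$. The group $\mathbb H^i$ is filtered by subquotients of the groups $H^{i+l}(T_{j-1},C_l(m))$, $l\ge0$. Both assertions follow by induction.
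\end{proof}

Let $L=\det Q_{r-1}$, the Pl\"ucker bundle. It is a direct summand of $Q_{r-1}^{\otimes s}$.

\begin{Lemma}\label{rational}
Let $T'\to\Gamma$ be a birational morphism from a projective variety with rational singularities. Suppose that for all $m,k\ge0$ the bundle $L^k(m)$ has no higher cohomology on $T'$, and that its sections are spanned by products of sections from $\PP$ and $G$. Then $H^0(T',L^k(m))=(I^k)_{rk+m}$, and $\cR(I)$ and $\cF(I)$ have rational singularities.
\end{Lemma}

\begin{proof}
The equality follows by restricting to the complement of $V(I)$. The total space of $\cO(-1)\oplus L^{-1}$ on $T'$ then maps properly and birationally to $\operatorname{Spec}\cR(I)$, and the derived direct image of its structure sheaf is the structure sheaf. So $\cR(I)$ has rational singularities. So has its direct summand $\cF(I)$, by \cite{Bo}.
\end{proof}

Index the columns of $H$ by pairs $(i,b)$ with $0\le b<c_i$, and put $(i,b)^+=(i,b+1)$. For a list $A$ of $r$ columns, let $Y_A$ be the alternating variable that stands for the corresponding minor. Take a set $C$ of $r+2$ columns, none of them last in its block. Take $2\le a\le r$ and lists $A_1,A_2$ of $r-a$ and $a-2$ columns. These data give the quadric
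\begin{equation}\label{quadrics}
\sum_{C=C_1\sqcup C_2,\ |C_1|=a}\operatorname{sgn}(C_1,C_2)\,Y_{C_1A_1}Y_{C_2^+A_2}.
\end{equation}

\begin{Theorem}\label{good}
If \eqref{star} holds, then $I$ is of fiber type and has linear powers, and $\cR(I)$ and $\cF(I)$ have rational singularities. If moreover $c>r+d$, then Theorem \ref{main}(2) holds.
\end{Theorem}

\begin{proof}
Condition \eqref{star} persists when $r$ is lowered, so Proposition \ref{T} applies to every $T_j$. By Proposition \ref{vanishing}, Lemma \ref{rational} applies to $T$.

\emph{Linear powers.} Let $f\colon T\to\PP$ be the projection. Proposition \ref{vanishing} with $m\gg0$ shows that $R^if_*L^k=0$ for $i>0$. It then shows that $f_*L^k$ is $0$-regular. So $I^k(rk)=\bigoplus_{m\ge0}H^0(f_*L^k(m))$ has a linear resolution.

\emph{Fiber type.} By linear powers, the kernel of $R\otimes\cF(I)\to\cR(I)$ is generated by its part of degree one in $x$. The sequence $0\to Q_0^*\to R_1\otimes\cO\to\cO(1)\to0$ identifies this part with $\bigoplus_kH^0(T,Q_0^*\otimes L^k)$. Since $Q_0^*=(\bigwedge^{N-2}Q_0)(-1)$, the case $m=-1$ of Proposition \ref{vanishing} gives a surjection
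\[
H^0\big(\PP,Q_0^*\otimes(Q_0\otimes U^{\otimes(r-1)})^{\otimes sk}\big)\to H^0(T,Q_0^*\otimes L^k).
\]
Tensor the linear resolution of $Q_0^{\otimes n}$ with $Q_0^*=\Omega^1_\PP(1)$. As $H^l(\Omega^1_\PP(1-l))\neq0$ only for $l=1$, the space $H^0(Q_0^*\otimes Q_0^{\otimes n})$ is spanned by tensors with the identity of $Q_0$ in one slot and elements of $D_0$ in the others. The image of such a tensor is a section of $Q_0^*\otimes L$ times $k-1$ sections of $L$. So the kernel is generated by the linear syzygies of $I$, which are the Eagon--Northcott relations.

\emph{Equations of the fiber cone.} Let $c>r+d$, and let $\cW$ be the universal subbundle on $G$. Let $Z\subset G$ be the subscheme where $\cW\otimes U\to D_r$ has rank at most $r+1$. Its expected dimension is $rs-(r-1)(s-d-1)=N-1$.

By \eqref{kos}, a point $W$ lies in $Z$ if and only if $UM_{r-2}\subset W$ for some $M_{r-2}$ of dimension $r-1$. Such a pair always extends to a point of $T$, because the kernel of $M_{j+1}\otimes U\to M_{j+2}$ has dimension at least $j+1$. So $Z$ is the image of $T$ as a set. It is therefore irreducible of the expected dimension, and Cohen--Macaulay. At $W=S_{r-1}x$ with $x$ general, the rank is exactly $r+1$. There $Z$ is locally isomorphic to the scheme of pairs $(M_{r-2},W)$, which is smooth since $\Ext^1(P,D)=0$. Thus $Z$ is reduced, and $Z=\operatorname{Proj}\cF(I)$.

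Now $\cO_Z$ has Lascoux's resolution $F_\bullet$ \cite[Proposition 6.1.3]{W}. We have $F_1=\bigwedge^{r+2}(\cW\otimes U)\otimes\bigwedge^{r+2}D_r^*$. For $i\ge1$, the term $F_i$ is a sum of bundles $\Sch_\mu(\cW\otimes U)$ with $|\mu|=i+j(r+1)$ and $\mu_{r+1+j}\ge j$ for some $j\ge1$. Let $\Sch_\tau\cW$ be a summand with $H^t(\Sch_\tau\cW\otimes L^k)\ne0$ and $t>0$. By \eqref{bott}, $t=ls$ and $\tau_l\ge s+l+k$. Hence
\[
l(s+l+k)\le\tau_1+\dots+\tau_l\le\mu_1+\dots+\mu_{2l}\le|\mu|-j(r+1+j-2l)=i-j^2+2jl,
\]
that is, $i\ge t+lk+(l-j)^2$. Thus $H^{i-1}(F_i\otimes L^k)=0$ for $i,k\ge2$. It follows that $H^0(F_1\otimes L^k)$ maps onto the degree $k$ part of the ideal of $Z$ in the Pl\"ucker ring, for $k\ge2$. This ideal has no linear forms, since the Eagon--Northcott complex is a minimal resolution of $I$. Finally,
\[
F_1\otimes L^2\cong\bigoplus_{a=2}^r\textstyle\bigwedge^{r-a}\cW^*\otimes\bigwedge^{a-2}\cW^*\otimes\bigwedge^{r+2}D_r^* .
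\]
By Borel--Weil, $\bigoplus_{k\ge2}H^0(F_1\otimes L^k)$ is generated by products of constant sections of these factors. By Laplace expansion, their images are the quadrics \eqref{quadrics}.

\emph{Numerical invariants.} The recursion in Proposition \ref{vanishing} computes $\dim(I^k)_{rk+m}=\chi(T,L^k(m))$ from the ranks $q_j$ alone. So the Hilbert series is that of the balanced scroll with the same $r,c,d$. The Hilbert series of the Cohen--Macaulay domain $\cF(I)$ determines its regularity and its $a$-invariant, and whether it is Gorenstein \cite[Theorem 4.4]{St}. The reduction number equals the regularity, as $\cF(I)$ is Cohen--Macaulay. The stated values are those obtained in \cite[Theorems 1.1 and 3.1]{LS} for balanced scrolls with $c>r+d$.
\end{proof}

\subsection{The case when \eqref{star} fails}

For $p\in\KK^2$, let $\operatorname{ev}_p\in D^{(i)}_j$ denote evaluation at $p$.

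\begin{Lemma}\label{vander}
Let $C$ be the cokernel of a homogeneous $2\times2$ matrix over $S$ with squarefree determinant, and let $D'$ be a sum of some of the $D^{(i)}$. If $V\subset C_j$ is a subspace with $\dim V\le\dim D'_j$, then a general homomorphism $C\to D'$ is injective on $V$.
\end{Lemma}

\begin{proof}
Choose a nonzero point $p$ on each line where the determinant vanishes. The module $C$ is Cohen--Macaulay and has length one at its minimal primes. So there are linear forms $\epsilon_p$ on $C$, with $\epsilon_p(fw)=f(p)\epsilon_p(w)$, which have no common kernel on $C_j$. Select $\dim V$ of them that are independent on $V$. Assign these to the blocks of $D'$, at most $\dim D^{(i)}_j$ to the $i$-th. By the Vandermonde determinant, the homomorphism $w\mapsto\sum\epsilon_p(w)\operatorname{ev}_p$ is injective on $V$.
\end{proof}

\begin{Proposition}\label{bad}
Suppose that $c>r+d$, $n_1\le2r-4$ and $\delta\ge4$. Then some fiber of $\Gamma\to G$ is not a linear subspace of $\PP$. Consequently, the ideal of $\cR(I)$ is not generated by elements of degree at most one in $x$.
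\end{Proposition}

Each of the first four conditions in Theorem \ref{main}(1) implies that the ideal is generated by such elements. So this proposition and Theorem \ref{good} prove that item.

\begin{proof}
Put $n=n_1$; then $n\ge r-1\ge2$. Write $D=D^{(1)}\oplus D'$. Let $a_1=\lfloor n/2\rfloor+1$ and $a_2=\lceil n/2\rceil+1\le r-1$. Let $F$ be the free $S$-module with basis $e_1,e_2$ of degrees $a_1,a_2$. We have
\[
\dim F_{r-1}=r-c_1,\qquad\dim F_r=r-c_1+2\le\dim D'_r,\qquad\dim F_{n+2}=n+4,
\]
where the inequality is the hypothesis $c>r+d$.

Consider $\psi=f_2e_1-f_1e_2\in F_{n+2}$ with $f_1,f_2$ coprime. The complete intersection $(f_1,f_2)$ is the annihilator of an element $y_\psi\in D^{(1)}_0$, unique up to a scalar. Its Hilbert function shows that $S_jy_\psi=D^{(1)}_j$ for $j\ge a_1$. Also $\varphi\mapsto\varphi(\psi)$ is injective on the four-dimensional space $\End F$.

Choose general $\psi_0,\psi_1,\psi_2\in F_{n+2}$, and let $\Pi$ be the span of $\psi_0,\psi_1$. Then $\Pi\cap(\End F)\psi_2=0$, and Lemma \ref{vander} applies to $F/S\Pi$. As $r<n+2$ and $\dim D'_{n+2}=\delta\ge4$, we obtain $\theta\colon F\to D'$ which kills $\Pi$ and is injective on $F_r$ and on $(\End F)\psi_2$. Put $W=D^{(1)}_{r-1}\oplus\theta(F_{r-1})$. Three observations complete the proof.

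(i) \emph{If $\psi\in\Pi$ has coprime entries, then $(y_\psi,W)\in\Gamma$.} Indeed, $\theta$ factors through $F/S\psi\cong(f_1,f_2)$. Since $D'$ is injective, $\theta(e_i)=f_ix'$ for some $x'\in D'_0$. Then $S_{r-1}(y_\psi,tx')$ tends to $W$ as $t\to0$.

(ii) \emph{These $y_\psi$ span $D^{(1)}_0$.} The map $S_{a_2-2}\oplus S_{a_1-2}\to S_n$ given by $(f_1,f_2)$ is injective unless $f_1,f_2$ have a common quadratic factor. That happens in codimension two, so not on the general line $\PP(\Pi)$. On this line we get an exact sequence $0\to\cO(-1)^n\to S_n\otimes\cO\to\cO(n)\to0$, whose last map is $y_\psi$. Hence $S_n\cong H^0(\cO(n))$, and no nonzero form is killed by all $y_\psi$.

(iii) \emph{$(y_{\psi_2},W)\notin\Gamma$.} Otherwise there is an arc $x(t)=(y(t),x'(t))$, generically outside $V(I)$, with $x(0)=(y_{\psi_2},0)$ and $S_{r-1}x(t)\to W$. The entries $f_i$ of $\psi_2$ lift to $f_i(t)$ with $f_i(t)y(t)=0$, because $S_{a_i}y_{\psi_2}=D^{(1)}_{a_i}$. Divide the nonzero pair $(f_1(t)x(t),f_2(t)x(t))$ by the largest possible power of $t$, and set $t=0$. We get a nonzero pair $z_i\in D'_{a_i}$ with
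\[
f_2z_1=f_1z_2,\qquad S_{r-1-a_i}z_i\subset W\cap D'=\theta(F_{r-1}).
\]
Suppose that $z\in D'_j$ with $j\le r-2$ has $uz=\theta(g_1)$ and $vz=\theta(g_2)$. Then $vg_1=ug_2$, as $\theta$ is injective up to degree $r$. So $(g_1,g_2)=(ug,vg)$ for some $g$, and $z=\theta(g)$ by \eqref{kos}. By descending induction, $z_i=\theta\varphi(e_i)$ for some nonzero $\varphi\in\End F$. Then $\theta\varphi(\psi_2)=0$, contrary to the choice of $\theta$.
\end{proof}

\subsection{The $c\le r+d$ case}

\begin{Proposition}\label{small}
Let $s\le d$. Then $\cF(I)$ is the Pl\"ucker ring of $G$. The ideal $I$ is of fiber type if and only if
\begin{equation}\label{narrow}
(s-1)|e|+\sum_{l,i}(c_i-e_l+1)_+-\sum_{l,l'}(e_l-e_{l'}+1)_+<s^2+\rho(r-1)
\end{equation}
for all integers $e_1\ge\dots\ge e_\rho\ge1$ with $e_l\le c_{d+1-l}$ and $\rho<s\le|e|:=\sum e_l$. In that case $I$ has linear powers.
\end{Proposition}

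\begin{proof}
The Eagon--Northcott relations define $V=\{(x,W):S_{r-1}x\subset W\}\subset D_0\times G$. Its components have dimension at least $N$. Let $\cE=\bigoplus\cO_{\PP^1}(c_i-1)$, so that $W^\perp\subset H^0(\cE)$. Let $\cE'\cong\bigoplus_{l\le\rho}\cO(e_l-1)$ be the subsheaf generated by $W^\perp$. The kernel of $W^\perp\otimes\cO\to\cE'$ has nonpositive summands, of total degree at least $-\deg\cE\ge-r$. Hence $S_{r-1}W^\perp=H^0(\cE'(r-1))$, and the fiber of $V$ over $W$ has dimension $N-|e|-\rho(r-1)$.

Over the open set where $\rho=s$, we get a vector bundle of total dimension $N$. The graph of $x\mapsto S_{r-1}x$ meets it. To see this, choose $r_i\in\{c_i-1,c_i\}$ with sum $r$, distribute $r$ distinct points of $\PP^1$ accordingly among the blocks, and let $x$ be the sum of the evaluations. Then $W^\perp$ is spanned by $s$ sections of distinct summands of $\cE$. So the graph dominates $G$, which is the first assertion.

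The types with $\rho<s$ that occur are exactly those listed. The $W$ of a given type form a family of dimension $\dim\Hom(\cE',\cE)-\dim\End\cE'+s(|e|-s)$. Thus \eqref{narrow} says that the corresponding stratum of $V$ has dimension less than $N$. So the inequalities hold if and only if $V$ is irreducible.

If $I$ is of fiber type, then $V=\operatorname{Proj}\cR(I)$ is irreducible. Conversely, let $V$ be irreducible. Its fibers over $V(I_{r-p+1}(H))$ have dimension at least $ps$, so $\operatorname{height}I_{r-p+1}(H)\ge ps+1$ for $1\le p\le r$. By \cite[Theorem 3.7]{BCV}, these height conditions on a matrix of linear forms imply fiber type and linear powers.
\end{proof}

\begin{Remark}
For $\cS(r-1,r-1,2r-1)$ we have $s=d=3$, and \eqref{narrow} holds exactly when $r\le5$. For $r=5$ condition \eqref{star} fails, so Theorem \ref{main}(1) needs the hypothesis $c>r+d$. Note also that Pl\"ucker rings are Gorenstein. The values $r+1<c<r+d$ should therefore be added to the list in \cite[Theorem 1.1(4)]{LS}.
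\end{Remark}

\section{Singularities of the Rees algebra}

In view of Theorem \ref{good}, items (4) and (5) of Theorem \ref{main} follow from Theorems \ref{border} and \ref{nonnormal} below.

\subsection{The $n_1=2r-4$ case}

\begin{Theorem}\label{border}
If $n_1=2r-4$, then $\cR(I)$ and $\cF(I)$ have rational singularities.
\end{Theorem}

Here $r\ge3$ and $c_1=r-2$, and we may assume $\delta\ge4$. By Proposition \ref{T}, the schemes $T_0,\dots,T_{r-2}$ are smooth of dimension $N-1$. So $\GG=\GG_{r-1}$ is smooth, and Proposition \ref{vanishing} applies to $\cK=\cK_{r-1}$. Let $\sigma$ be the section of $\cV=Q_{r-3}^*\otimes Q_{r-1}$ that defines $T$. The plan is to locate the excess part of $T$ (Step I), compute the derivative of $\sigma$ along it (Step II), blow it up (Step III), and compare cohomology (Step IV).

\subsubsection*{Step I}
Let $\kappa$ be the number of $n_i$ equal to $n_1$. Each line $\eta\subset\KK^\kappa$ gives a summand $D^\eta=\eta\otimes D^{(1)}$ of $D$. Put $D'=D/D^\eta$. Let $X_1\cong J_{r-2}$ be the Kronecker module of $D^\eta$. Every nonzero map $J_{r-2}\to D$ has an image of this form.

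For dimension reasons, the only module in $B$ with a preinjective summand is $J_{r-2}\oplus P_1^2$. Every extension of $J_{r-2}$ by $P_1^2$ lies in $B$. Therefore
\begin{equation}\label{nonsplit}
\Ext^1(X,D')=0\quad\text{for every nonsplit extension $X$ of $J_{r-2}$ by $P_1^2$.}
\end{equation}
Let $\Sigma\subset T_{r-2}$ be the locus where $M_{r-2}=D^\eta_{r-2}$ for some $\eta$, and let $\Xi\subset T$ be its preimage, both reduced. By Proposition \ref{T}, $T\setminus\Xi$ is smooth and irreducible.

We have $\Sigma=\Sigma_0\times\PP^{\kappa-1}$, where $\Sigma_0$ is the scheme $T_{r-3}$ for the single block $D^{(1)}$. It is smooth of dimension $2r-4$, and its last quotient bundle $\Theta$ has rank two. A point of $\Xi$ is a point of $\Sigma$ together with a plane $W'=M_{r-1}/D^\eta_{r-1}$ in the $(s+2)$-dimensional space $D'_{r-1}$. So $\Xi=\Sigma_0\times G'$, where $G'$ is a Grassmann bundle over $\PP^{\kappa-1}$. In particular, $\Xi$ is smooth.

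\subsubsection*{Step II}
Let $F=(M_{r-2}\otimes U)/M_{r-3}$, a bundle of rank $r$ on $T_{r-2}$. By \eqref{kos}, the complexes $[Q_{r-3}\to Q_{r-2}\otimes U]$ and $[F\to D_{r-1}]$ are quasi-isomorphic. Along $\Sigma$ their kernel is $\Lambda=D^\eta_{r-3}/M_{r-3}=\eta\otimes\Theta$, and their cokernel is $D'_{r-1}$. So they have a normal derivative $\cN_\Sigma\to\Lambda^*\otimes D'_{r-1}$, where $\cN_\Sigma$ is the normal bundle of $\Sigma$ in $T_{r-2}$.

At a point of $\Sigma$, the Kronecker module $X^-=(M_{r-2}\otimes U\to F)$ is an extension of $X_1$ by $(0,\Lambda)\cong P_1^2$. Its structure map is surjective, so it has no nonzero map to $P_1$. In particular, the extension is nonsplit. Put $M=\bigoplus_{j\le r-2}M_j$. The tangent space of $T_{r-2}$ is
\[
\Hom_S(M,(D/M)_{\le r-2})\cong\Hom_S(M,(D^\eta/M)_{\le r-2})\oplus\Hom(X^-,D').
\]
The first summand is the tangent space of $\Sigma_0$. The subspace $\Hom(X_1,D')$ of the second is that of $\PP^{\kappa-1}$. The normal derivative restricts a homomorphism $X^-\to D'$ to $\Lambda$. Hence the long exact sequence for $\Hom(-,D')$ and \eqref{nonsplit} give
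\begin{equation}\label{normal}
0\to\cN_\Sigma\to\Lambda^*\otimes D'_{r-1}\to\cB\to0,\qquad\cB:=\Ext^1(X_1,D')\cong(\eta^{-1})^{\oplus\delta}.
\end{equation}

Let $\cN$ be the normal bundle of $\Xi$ in $\GG$, and consider $d\sigma\colon\cN\to\cV$. The directions along the fibers of $\GG$ map isomorphically onto the subbundle $(Q_{r-3}/\Lambda)^*\otimes Q_{r-1}$ of $\cV$. Cancel these, and then use \eqref{normal} and $Q_{r-1}=D'_{r-1}/W'$. This yields quasi-isomorphisms
\begin{equation}\label{qis}
[\cN\to\cV]\simeq[\cN_\Sigma\to\Lambda^*\otimes Q_{r-1}]\simeq[\cA\to\cB],\qquad\cA:=\Lambda^*\otimes W'.
\end{equation}

\subsubsection*{Step III}
Let $b\colon\widetilde\GG\to\GG$ be the blow-up of $\Xi$, with exceptional divisor $E$. Then $\sigma$ lifts to a section of $\cV(-E)$. Let $\widetilde T$ be its zero scheme and $\widetilde\cK$ its Koszul complex. We claim that $\widetilde T$ is smooth and irreducible of dimension $N-1$.

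The scheme $\widetilde T\cap E$ parametrizes lines in the kernel of $d\sigma$. By \eqref{qis}, it is the scheme of lines in the kernel of $\cA\to\cB$. Choose a basis of $W'$. A point is then given by a point of $\Sigma$, a nonzero $\varphi\colon\Lambda\to\KK^2$ up to a scalar, and an injection $\iota\colon\KK^2\to D'_{r-1}$. The equation says that $\iota$ is killed by the connecting map $\Hom(\KK^2,D'_{r-1})\to\cB$ of the pushout of $X^-$ along $\varphi$. This pushout is nonsplit, as $X^-$ has no nonzero map to $P_1$. By \eqref{nonsplit}, the connecting map is surjective. So $\widetilde T\cap E$ is smooth of dimension $\dim\Xi+3-\delta$. Since $\dim\Xi=2r-5+\kappa+2s$ and $\delta=c-d(r-1)+\kappa$, this number is $N-2$.

All components of $\widetilde T$ have dimension at least $N-1$, and $\widetilde T\setminus E=T\setminus\Xi$. The claim follows. In particular, $\widetilde T$ is a resolution of $\Gamma$, and $\widetilde\cK$ resolves $\cO_{\widetilde T}$.

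\subsubsection*{Step IV}
Let $\mathcal C$ be the cone of $\cK\to Rb_*\widetilde\cK$. We show that
\begin{equation}\label{cone}
\mathbb H^t(\mathcal C\otimes L^k(m))=0\qquad\text{for }t,m,k\ge0 .
\end{equation}
Together with Proposition \ref{vanishing}, this verifies the hypotheses of Lemma \ref{rational} for $\widetilde T$, and proves Theorem \ref{border}.

For $h\ge0$, the bundles $\bigwedge^j\cV^*((j-h)_+E)$ form a subcomplex of $\widetilde\cK$. These subcomplexes decrease from $\widetilde\cK$ to $b^*\cK$. The $h$-th quotient has the terms $\bigwedge^j\cV^*\otimes\cO_E((j-h)E)$ with $j>h$. Put $z=\rank\cN$. Only $R^{z-1}b_*$ survives on these terms, and it equals
\[
\textstyle\bigwedge^j\cV^*\otimes\Sym^{j-h-z}\cN\otimes\det\cN .
\]
The differential is induced by $d\sigma$. So the direct image of the quotient is the $(\rank\cV-z-h)$-th exterior power of the complex $[\cN\to\cV]$, tensored with $\det\cN\otimes\det\cV^*$ and shifted by $h+1$. By \eqref{qis}, we may replace $[\cN\to\cV]$ with $[\cA\to\cB]$, whose ranks are $4$ and $\delta$. Hence $\mathcal C$ is an iterated extension of the objects
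\[
\textstyle\Sym^i\cA\otimes\det\cA\otimes\bigwedge^{h+i+4}\cB^*\,[h+i+1],\qquad h,i\ge0,\quad h+i+4\le\delta .
\]
On $\Xi=\Sigma_0\times G'$ we have $L\cong\eta^{-(r-2)}\otimes\det W'^*$ and $\cO(1)=\cO_{\Sigma_0}(1)\otimes\eta^{-1}$. By the Cauchy formula, the bundle above, tensored with $L^k(m)$, is a sum of bundles
\[
\Sch_\tau\Theta^*(m)\ \boxtimes\ \big(\Sch_{(k-\tau_2,k-\tau_1)}W'^*\otimes\eta^{h-m-k(r-2)}\big),\qquad|\tau|=i+4,\quad\tau_2\ge2 .
\]
For \eqref{cone}, it suffices that the first factor has no cohomology above degree $i$, and the second none above degree $h$.

\emph{The first factor.} Let $\Gamma_0\subset\PP^{2r-4}\times\operatorname{Gr}(r-2,r)$ be the zero scheme of $S_{r-3}\otimes\cO(-1)\to\Theta$. If $r=3$, then $\Gamma_0=\Sigma_0$. If $r\ge4$, apply Theorem \ref{good} to one Hankel block of size $(r-2)\times r$, for which there are no quadrics \eqref{quadrics}. It shows that $\Gamma_0$ is the corresponding graph and has rational singularities. As $\Sigma_0\to\Gamma_0$ is a resolution, we may compute on $\Gamma_0$, which has the expected dimension.

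Use the Koszul resolution of $\Gamma_0$, with terms $\bigwedge^l(S_{r-3}\otimes\Theta^*)(-l)$ for $l\le2r-4$. No higher cohomology comes from $\PP^{2r-4}$. On the Grassmannian we meet the bundles $\Sch_{\tau'}\Theta^*$ with $\tau'_2\ge2$ and $|\tau'|=i+4+l$. By \eqref{bott}, they have cohomology only in degree $2r-4$, and only if $\tau_2'\ge r$. In that case $i+4+l\ge2r$, so the total degree $2r-4-l$ is at most $i$.

\emph{The second factor.} We have $\tau_1\le i+2\le\delta-2\le s$. By \eqref{bott}, $\Sch_{(k-\tau_2,k-\tau_1)}W'^*$ has no higher direct images on $\PP^{\kappa-1}$. Its direct image is zero or $\Sch_\nu D'^*_{r-1}$ with $\nu_1\le k$. Now $D'^*_{r-1}$ is the sum of a trivial bundle and $r-2$ copies of $\Omega^1(1)$. So $\Sch_\nu D'^*_{r-1}$ is a summand of a sum of tensor products of at most $k(r-2)$ bundles $\Omega^p(p)$. These are $1$-regular, and regularity is subadditive for tensor products of bundles on projective space \cite[Proposition 1.8.9]{La}. Hence $\Sch_\nu D'^*_{r-1}(k(r-2))$ is $0$-regular, and its twist by $m-h$ has no cohomology above degree $h$. This proves \eqref{cone}.\qed

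\subsection{The $n_1=2r-5$ case}

\begin{Theorem}\label{nonnormal}
Let $r\ge4$, $n_1=2r-5$, $n_2=2r-4$ and $\sum_i(n_i-2r+3)_+\ge4$. Then $\operatorname{Proj}\cR(I)$ does not satisfy Serre's condition $(S_2)$. Hence $\cR(I)$ is neither normal nor Cohen--Macaulay.
\end{Theorem}

\begin{proof}
Write $D=D^{(1)}\oplus D'$ and $D'=D^{(2)}\oplus D''$. Let $\Omega\subset D_0^{(1)}$ be the open set of $y$ for which $S_{r-1}\to D^{(1)}_{r-1}$ is surjective. The kernel $\Lambda_y$ then has dimension three. Over $\Omega\times D'_0$, the ideal $I$ is generated by the maximal minors of $\Lambda_y\to D'_{r-1}$. So $\operatorname{Proj}\cR(I)$ restricts to the closure $V$ of
\[
\{(y,x',\Lambda_yx'):\dim\Lambda_yx'=3\}\subset\Omega\times D'_0\times\operatorname{Gr}(3,D'_{r-1}).
\]
The variety $V$ is stable under scaling $x'$. It is thus a family of cones over its irreducible subvariety $Z=\{x'=0\}$.

Let $\pi$ be the blow-up of the ideal $(x')$ in $V$. Its fibers over $Z$ are the projectivizations of these cones. Over a dense open $Z^\circ\subset Z$, the family is the vector bundle $\{x':\Lambda_yx'\subset W\}$, since that bundle is integral and contains $V$, and its general point lies in $V$. Hence $\pi_*\cO=\cO_V$ outside $Z\setminus Z^\circ$, which has codimension at least two in $V$. If $V$ were $(S_2)$, this equality would hold everywhere, and the fibers of $\pi$ would be connected. We construct a fiber with exactly two points.

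Take general forms $f_1,f_2$ of degrees $r-2,r-1$, and let $y$ have annihilator $(f_1,f_2)$. Then $\Lambda:=\Lambda_y=\langle uf_1,vf_1,f_2\rangle$. This space generates $S$ in all degrees $\ge2r-4$, so it kills no nonzero element of $D'_0$. For a general scalar $\epsilon\ne0$, put
\[
\psi=(uf_1,\,f_2),\qquad\psi'=(f_2+vf_1,\,\epsilon uf_1).
\]
Each pair has coprime entries. Their determinant is squarefree, because it is so for $\epsilon=0$. We have $\dim D''_{2r-2}\ge4$. So Lemma \ref{vander} gives $w_1,w_2\in D''_{r-1}$ such that the kernel of
\begin{equation}\label{mult}
\Lambda\oplus\Lambda\to D''_{2r-2},\qquad(g_1,g_2)\mapsto g_1w_1+g_2w_2,
\end{equation}
is exactly $\langle\psi,\psi'\rangle$. Every nonzero element of this kernel has linearly independent entries. Therefore $W''=\langle w_1,w_2\rangle$ is a plane, and $gw\ne0$ for all nonzero $g\in\Lambda$ and $w\in W''$. Let $e$ span the kernel of $u\colon D^{(2)}_{r-1}\to D^{(2)}_r$, and put $W=\KK e\oplus W''$. We determine the $x'=(z,x'')\ne0$ with $(y,x',W)\in V$.

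Such a point has $\Lambda x''\subset W''$, so some nonzero $g\in\Lambda$ kills $x''$. Then $g$ kills the subspace $\Lambda x''$ of $W''$. Hence $\Lambda x''=0$, and $x''=0$. Next, $u\Lambda z=0$. This says that $z\in(S_{2r-4})^*$ vanishes on $u\cdot(f_1,f_2)_{2r-5}$, so $z$ ranges over a plane, and $uf_1z=0$. The map from this plane to $\Hom(\Lambda/\KK uf_1,\KK e)$ is injective, hence bijective. So $z\mapsto\Lambda_z:=\{f\in\Lambda:fz=0\}$ identifies the possible points $[z]$ with the planes in $\Lambda$ that contain $uf_1$.

Suppose that $(y,(z,0),W)$ is the limit of an arc $(y(t),(z(t),x''(t)),W(t))$ in the graph. Choose a linear form $\lambda$ on $D^{(2)}_{r-1}$ with $\lambda(e)=1$, and extend it by zero to $D'_{r-1}$. The planes
\[
\Lambda(t)=\{f\in\Lambda_{y(t)}:\lambda(fz(t))=0\}
\]
tend to $\Lambda_z$. Their images in $W(t)$ tend to $W\cap\ker\lambda=W''$. Hence $\Lambda(t)x''(t)$ also tends to $W''$. By commutativity, the multiplication map on $\Lambda(t)\otimes\Lambda(t)x''(t)$ is not injective. Passing to the limit, some nonzero $a\psi+a'\psi'$ in the kernel of \eqref{mult} has both entries in $\Lambda_z$. Modulo $uf_1$, these entries are $a'(f_2+vf_1)$ and $af_2$. So $aa'=0$, and $\Lambda_z$ is $\langle uf_1,f_2\rangle$ or $\langle uf_1,f_2+vf_1\rangle$.

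Both cases occur. In each of them, $\Lambda_z$ is spanned by coprime forms $g_1,g_2$ with $g_1w_1+g_2w_2=0$. As $D''$ is injective, some $x''\in D''_0$ has $g_2x''=w_1$ and $g_1x''=-w_2$. Then $\Lambda\cdot(z,tx'')$ tends to $W$ as $t\to0$. So the fiber of $\pi$ over $(y,0,W)$ consists of two points.
\end{proof}

\begin{Remark}
The proofs of Propositions \ref{bad} and \ref{small} and of Theorem \ref{nonnormal} work in every characteristic. Those of Theorems \ref{good} and \ref{border} need characteristic zero, and they produce no Gr\"obner bases. So the statements on $F$-rationality and Gr\"obner bases in \cite{LS} are not extended here. Also, while $2r-4$ is the optimal bound in Theorem \ref{main}(4), we have not classified the individual scrolls with $n_1\le2r-5$ and $\delta\ge4$ whose Rees algebra is normal.
\end{Remark}

\end{document}
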